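\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Products of Jack functions]{On the positivity of products of
Jack functions with four rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Fock space built from pairs of $4\times4$ Hermitian matrices we
express the Jack Littlewood--Richardson coefficients with at most four
rows as squared norms. As an application we prove that they are
nonnegative, as Stanley conjectured, for every value of the usual Jack
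parameter in $(0,1/2]$. The same holds for at most four columns and
every parameter in $[2,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

Jack functions deform the Schur functions and keep much of their
structure. Those of rectangular shape are singular vectors of the
Virasoro algebra \cite{MY}, and Cai and Jing \cite{CJ1} obtained the
rectangular and marked rectangular ones from vertex operators on a rank
one lattice. Their sequel \cite{CJ2} applies this realization to a
central problem of the subject, the multiplication of Jack functions.
Stanley \cite[Conjecture 8.3]{S} conjectured that
$\langle J_\la J_\mu,J_\nu\rangle$ is a polynomial in the Jack parameter
with nonnegative integer coefficients. Integrality follows from
\cite{KS}. It is not known in general whether the polynomial is even
nonnegative on the positive axis.

Nonnegativity holds for all shapes at the parameters $1$, $2$ and $1/2$,
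where Jack polynomials are spherical functions and the coefficients are
squared norms of projections \cite{M, FK}. For other parameters the
results in the literature known to us rest on explicit evaluation. They
include the Pieri rule \cite{S}, the cases treated in \cite{CJ2, N}, and
the product formula for classical multiplicity one announced by Safonkin
\cite{Sa} and independently by Mickler. Higher multiplicities are harder:
a single triple of multiplicity two is the subject of \cite{Mi}.

In this paper we extend the norm argument to a continuum of parameters at
which there is no symmetric space. Let $\theta$ be the reciprocal of the
usual Jack parameter, as in \cite{CJ1}. We prove that
\[
\langle J_\la J_\mu,J_\nu\rangle\geq0
\qquad\text{for all real $\theta\geq2$ whenever } l(\nu)\leq4 .
\]
There is no restriction on the lengths of the rows, and the classical
multiplicities involved are unbounded. For the positive integers $\theta$
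that occur in the lattice construction, $\la$ and $\nu$ may have any
number of rows, provided that $\nu/\la$ meets at most four of them.
Dual statements hold for columns. This falls short of Stanley's
conjecture: we do not treat five rows, or four rows with $\theta<2$, and
we prove positivity of values rather than of coefficients.

The proof starts from the quaternionic case $\theta=2$. We show that the
invariants of two quaternionic Hermitian $4\times4$ matrices are generated
by $21$ traces subject to a single relation $F=0$. Discarding the relation
and using $F^{\theta-3}$ as a weight, we get a positive definite Fock space
for every $\theta>2$. On it $P_\nu(A+B)$ can be decomposed with respect to
$A$ and to $B$, and the norms of the components are the structure constants.
Several tools are borrowed. The relation comes from the classical identity
of Vogt and Fricke \cite{G}. The use of powers of a boundary equation as
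weights for polynomial diffusion operators is from \cite{BOZ}. The passage
between Gaussian and Fischer products follows Dunkl theory \cite{H, R}.
Our Capelli operators are modelled on \cite{FK}, and they are controlled by
Harish-Chandra's recursion as in \cite{HO}.

Section 2 collects what we need about Jack functions. In Section 3 we
construct the Fock space, diagonalize the Capelli operators and prove the
norm formula. Section 4 supplies the proofs of two lemmas on invariants.

\section{Jack functions}

Our notation for partitions follows \cite{M}. Let
$\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\mathbb Z^4$. We
write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ is a nonnegative integer
combination of the $\epsilon_i-\epsilon_j$ with $i<j$. On partitions this
is the dominance order.

Fix $\theta>0$. The Jack functions $P_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu$
are orthogonal for
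$\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\theta^{-l(\la)}$, and the
integral form $J_\la$ is a positive multiple of $P_\la$. Put
\[
P_\la P_\mu=\sum_\nu f^\nu_{\la\mu}(\theta)P_\nu .
\]
The following facts are in \cite{S} and \cite[Chapter VI]{M}. The
coefficient $f^\nu_{\la\mu}(\theta)$ is continuous for $\theta>0$ and
vanishes unless $\la,\mu\subset\nu$. It has the same sign as
$\langle J_\la J_\mu,J_\nu\rangle$ and as $f^{\nu'}_{\la'\mu'}(1/\theta)$.
Also $P_\nu$ is a combination of the $e_{\kappa'}$ with $\kappa\leq\nu$.

Let $\Lambda_4=\R[a_1,\dots,a_4]^{S_4}$. In four variables $P_\la$
vanishes if $l(\la)>4$. The remaining $P_\la$ form a basis of $\Lambda_4$,
and $P_\la(1^4)>0$. Put
\[
\Delta=\prod_{i<j}(a_i-a_j),\qquad
\partial_i=\partial/\partial a_i,\qquad \vartheta_i=a_i\partial_i .
\]
The function $\Delta^\theta P_\la$ is an eigenfunction of the Sutherland
operator
\begin{equation}\label{E:suth}
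\sum_i\vartheta_i(\vartheta_i+1)
-2\theta(\theta-1)\sum_{i<j}\frac{a_ia_j}{(a_i-a_j)^2},
\end{equation}
and the eigenvalue attached to any $\mu<\la$ is different.

In $N$ variables put $\hat P_\la=P_\la/P_\la(1^N)$ and
$x_i=\la_i+\theta(N-i)$. The Pieri rule reads
\begin{equation}\label{E:pieri}
e_r\hat P_\la=\sum_{|S|=r}\ \prod_{i\in S,\,j\notin S}
\frac{x_i-x_j+\theta}{x_i-x_j}\ \hat P_{\la+1_S},
\end{equation}
where $S\subset\{1,\dots,N\}$ and $\la+1_S$ is required to be a partition.
It allows us to delete the rows that do not change.

\begin{lemma}\label{L:rows}
Let $\theta$ be a positive integer, and suppose that $\nu/\la$ meets at
most four rows. There are partitions $\tilde\la,\tilde\nu$ with at most
four parts such that, for every $\mu$, $f^\nu_{\la\mu}(\theta)$ is a
positive multiple of $f^{\tilde\nu}_{\tilde\la\mu}(\theta)$.
\end{lemma}

\begin{proof}
Let $I=\{i_1<\dots<i_4\}$ contain the rows that meet $\nu/\la$, and take
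$N\geq\max(l(\nu),i_4)$. For an integer sequence $\kappa$ with
$\la_i\leq\kappa_i\leq\nu_i$, put
$\tilde\kappa_r=\kappa_{i_r}+\theta(N-i_r-4+r)$ for $1\leq r\leq4$.
Then $\kappa$ is a partition if and only if $\tilde\kappa$ is. Indeed,
$\kappa_i\geq\kappa_{i+1}$ is automatic unless both indices lie in $I$.

Apply \eqref{E:pieri} repeatedly to find the coefficient of $\hat P_\nu$ in
$e_\rho\hat P_\la$. Only sets $S\subset I$ occur. The factors with
$j\in I$ are those of the same calculation in four variables, from
$\tilde\la$ to $\tilde\nu$. Along any chain the other factors multiply to
\[
\prod_{i\in I,\,j\notin I}\ \prod_{m=0}^{\nu_i-\la_i-1}
\frac{x_i+m-x_j+\theta}{x_i+m-x_j}.
\]
This is positive, since $x_i+m-x_j>0$ for $j>i$ and
$x_i+m-x_j\leq-\theta-1$ for $j<i$. It does not depend on $\rho$, so we may
replace $e_\rho$ by $P_\mu$.
\end{proof}

\section{The Fock space and symmetric functions}

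Throughout this section $s=\theta-3$. We assume $\theta>2$, that is $s>-1$,
unless another range is stated.

\subsection{The representation spaces $\cU$ and $\cR$}

Let $V$ be the real vector space of quaternionic Hermitian $4\times4$
matrices. We write $\tr$ for the real part of the trace and give $V$ the
scalar product $\tr(BB')$. The quaternionic unitary group $K$ acts on $V$ by
conjugation. Let $K_0=Sp(1)^4$ be its diagonal subgroup. For
$\{i,j,k,l\}=\{1,2,3,4\}$ the functions
\begin{align*}
b_i&=B_{ii},& n_{ij}&=|B_{ij}|^2,\\
t_l&=2\re B_{ij}B_{jk}B_{ki},& q_{ij|kl}&=2\re B_{ik}B_{kj}B_{jl}B_{li}
\end{align*}
are $K_0$-invariant. There are $4+6+4+3=17$ of them.

Let $\cU$ be the polynomial ring over $\R$ on $17$ independent symbols with
the same names, of degrees $1,2,3,4$ respectively. We give them the
\emph{weights} $\epsilon_i$, $\epsilon_i+\epsilon_j$,
$\epsilon_i+\epsilon_j+\epsilon_k$ and $(1,1,1,1)$. Put
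$|B|^2=\sum b_i^2+2\sum_{i<j}n_{ij}$ and
\begin{align*}
\Phi={}&4\prod_{i<j}n_{ij}-\sum_it_i^2\prod_{j\neq i}n_{ij}
-t_1t_2t_3t_4-q_{12|34}\,q_{13|24}\,q_{14|23}\\
&+\sum_{ij|kl}q_{ij|kl}\bigl(n_{ij}t_it_j+n_{kl}t_kt_l
-n_{ij}n_{kl}\,q_{ij|kl}\bigr),
\end{align*}
where the last sum has three terms. The polynomial $\Phi$ is
$S_4$-invariant, of degree $12$ and weight $(3,3,3,3)$.

\begin{lemma}\label{L:U}
{\rm(a)} Evaluation gives an isomorphism $\cU/(\Phi)\cong\R[V]^{K_0}$.

{\rm(b)} There is a nonempty union $\cD_0$ of connected components of
$\{\Phi>0\}\subset\R^{17}$ with the following properties. On $\cD_0$ we have
$|B|^2>0$, and each coordinate of degree $d$ is $O(|B|^d)$. For $s>-1$ all
moments of $\Phi^se^{-|B|^2/2}$ on $\cD_0$ are finite.
\end{lemma}

Next consider the following $21$ words, arranged by their degree in $B$:
\begin{equation}\label{E:words}
\begin{gathered}
A,\ A^2,\ A^3,\ A^4;\qquad B,\ AB,\ A^2B,\ A^3B;\\
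B^2,\ AB^2,\ A^2B^2,\ (AB)^2,\ A^2BAB,\ (A^2B)^2;\\
B^3,\ AB^3,\ AB^2AB,\ (AB)^3;\qquad B^4,\ (AB^2)^2,\ (A^2B^2)^2 .
\end{gathered}
\end{equation}
Up to cyclic rotation the list is stable under $A\leftrightarrow B$.
Let $\cR=\R[u_1,\dots,u_{21}]$ be the polynomial ring on symbols for their
traces, bigraded by the degrees in $A$ and $B$. For $\varphi\in\Lambda_4$ the
elements $\varphi(A)$, $\varphi(B)$ and $\varphi(A+B)$ of $\cR$ are defined
by writing $\varphi$ in terms of $p_1,\dots,p_4$. We identify $\Lambda_4$
with the part of $\cR$ of degree $0$ in $B$.

Setting $A=\mathrm{diag}(a_1,\dots,a_4)$ and expanding the traces gives a
homomorphism
\[
\iota:\cR\longrightarrow\R[a]\otimes\cU .
\]
There is no ambiguity here, because each word has degree at most $4$ in $B$
while $\Phi$ has degree $12$.

\begin{lemma}\label{L:R}
{\rm(a)} The map $\iota$ induces an isomorphism
$\cR[\Delta^{-2}]\cong(\R[a,\Delta^{-1}]\otimes\cU)^{S_4}$. The polynomial
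map $(\iota u_k)_k:\R^4\times\R^{17}\to\R^{21}$ is injective where
$a_1>\dots>a_4$. Its Jacobian is a nonzero constant times $\Delta^6$.

{\rm(b)} There is $F\in\cR$ of bidegree $(12,12)$ with
$\iota F=\Delta^2\Phi$, and evaluation gives an isomorphism
$\cR/(F)\cong\R[V\oplus V]^K$.
\end{lemma}

Both lemmas are proved in Section 4. We shall often use the following
consequence: \emph{an invariant of degree less than $12$ in $B$ has a unique
lift of the same degree to $\cU$ or to $\cR$.} In particular the rotations of
the pair $(A,B)$ lift to an action of $SO(2)$ on $\cR$, since the words have
length at most $8$. The exchange of $A$ and $B$ lifts as well.

Let $\cD\subset\R^{21}$ be the image of $\{a_1>\dots>a_4\}\times\cD_0$. It is
open, and $F>0$ on it. Put $r^2=\tr A^2+\tr B^2$. On $\cD$ every coordinate
is bounded by a constant times a power of $r$. A convergent sequence in $\cD$
has bounded preimage. So, by the formula $\iota F=\Delta^2\Phi$, its limit
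lies in $\cD$ or in $\{F=0\}$. Hence $\cD$ is a union of connected components
of $\{F>0\}$. We equip it with the measure
\begin{equation}\label{E:measure}
dm=F^se^{-r^2/2}\,du
=\mathrm{const}\cdot\Delta^{2\theta}\,\Phi^s\,e^{-r^2/2}\,da\,d\xi ,
\end{equation}
where $\xi$ denotes the coordinates of $\R^{17}$. The exponent of $\Delta$ is
$2s+6=2\theta$ by Lemma \ref{L:R}. All moments of $m$ are finite.

\subsection{Laplacians and the scalar product}

On $\R[V\oplus V]^K$ we have the symmetric biderivations
\[
\Gamma_1(f,g)=\tr(\nabla_Af\,\nabla_Ag),\qquad
\Gamma_2(f,g)=\tr(\nabla_Bf\,\nabla_Bg).
\]
Their values on pairs of generators have degree at most $8$ in $B$, so they
lift uniquely to homogeneous biderivations of $\cR$. The lifts descend to
$\cR/(F)$, and therefore $\Gamma_i(F,\cR)\subset(F)$. It follows that
\[
L_i=F^{-s}\sum_{k,l}\frac{\partial}{\partial u_k}\,F^s\,
\Gamma_i(u_k,u_l)\,\frac{\partial}{\partial u_l}\qquad(i=1,2)
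\]
have polynomial coefficients. Their bidegrees are $(-2,0)$ and $(0,-2)$. The
exchange of $A$ and $B$ sends $F$ to $\pm F$ and interchanges them.

We make the same construction on $\cU$. For a quaternion $h$ let $X^h_{ij}$
be the vector field $B\mapsto[hE_{ij}-\bar hE_{ji},B]$. Put
\[
\Gamma_0(f,g)=\tr(\nabla f\,\nabla g),\qquad
\Gamma_{ij}(f,g)=\sum_{h\in\{1,\mathbf i,\mathbf j,\mathbf k\}}
(X^h_{ij}f)(X^h_{ij}g).
\]
These lift from $\R[V]^{K_0}$ to $\cU$. Let $L_0$ and $\Omega_{ij}$ be the
corresponding operators in divergence form with respect to $\Phi^s$. They
preserve $\cU$.

\begin{lemma}\label{L:frame}
Under $\iota$ we have $L_2=L_0$ and
\[
\Delta^\theta L_1\Delta^{-\theta}
=H:=\sum_i\partial_i^2+\sum_{i<j}\frac{\omega_{ij}}{(a_i-a_j)^2},
\qquad \omega_{ij}=\tfrac12\Omega_{ij}-2\theta(\theta-1).
\]
The operator $\omega_{ij}$ is a sum of terms that change the weight by $0$ or
by $\pm(\epsilon_i-\epsilon_j)$.
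\end{lemma}

\begin{proof}
Let $A$ be diagonal. The matrices
\[
[hE_{ij}-\bar hE_{ji},A]=(a_j-a_i)(hE_{ij}+\bar hE_{ji})
\]
are orthogonal, with squared norm $2(a_i-a_j)^2$. For $K$-invariant $f,g$,
the derivative in such a direction is $-X^h_{ij}$. Hence
\[
\Gamma_1(f,g)=\sum_i\partial_if\,\partial_ig
+\frac12\sum_{i<j}\frac{\Gamma_{ij}(f,g)}{(a_i-a_j)^2},
\qquad\Gamma_2(f,g)=\Gamma_0(f,g).
\]
On generators these identities have degree less than $12$ in $B$, so they
hold for the lifts. An operator in divergence form is determined by its
biderivation and its density. Thus \eqref{E:measure} gives $L_2=L_0$ and
\[
L_1=\Delta^{-2\theta}\sum_i\partial_i\Delta^{2\theta}\partial_i
+\frac12\sum_{i<j}\frac{\Omega_{ij}}{(a_i-a_j)^2}.
\]
Now use
$\sum\partial_i^2\Delta^\theta
=2\theta(\theta-1)\Delta^\theta\sum_{i<j}(a_i-a_j)^{-2}$.

For the last claim, give $B_{ij}$ the weight $(\epsilon_i+\epsilon_j)/2$.
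Then $X^h_{ij}$ is a sum of two derivations of weights
$\pm(\epsilon_i-\epsilon_j)/2$, and $\Phi$ is homogeneous.
\end{proof}

Let $E_1,E_2$ be the degree operators in $A$ and $B$. Thus
$E_i=\Gamma_i(r^2/2,\cdot)$.

\begin{lemma}\label{L:commute}
The operators $L_i-E_i$ are symmetric in $L^2(m)$, and $[L_1,L_2]=0$.
\end{lemma}

\begin{proof}
We claim that $\int g\,(L_i-E_i)f\,dm=-\int\Gamma_i(f,g)\,dm$ for
$f,g\in\cR$. If $s>1$, the density of $m$, extended by zero outside $\cD$, is
of class $C^1$ and decays rapidly. The claim is then an integration by parts.
Both sides are holomorphic for $\re s>-1$, so it holds for all $s>-1$.

Consequently $[L_1,L_2]=[L_1-E_1,L_2-E_2]$ is skew-symmetric. It lowers the
degree, so it is nilpotent on the polynomials of degree at most $n$. A
nilpotent skew-symmetric operator on a Euclidean space is zero.
\end{proof}

Put $L=L_1+L_2$ and define a positive definite scalar product on $\cR$ by
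\[
(f,g)=\frac1{m(\cD)}\int_\cD(e^{-L/2}f)(e^{-L/2}g)\,dm .
\]
We write $\|\cdot\|$ for the norm and $\dagger$ for adjoints. For $p\in\cR$,
viewed as a multiplication operator, put
$p^{(j)}=\frac1{j!}(\ad\frac12L)^jp$. If $p=\varphi(A)$, then $p$ commutes
with $L_2$. By Lemma \ref{L:commute}, only $L_1$ then enters $p^{(j)}$.

\begin{lemma}\label{L:fock}
{\rm(a)} Distinct bigraded components of $\cR$ are orthogonal.

{\rm(b)} If $p$ has total degree $d$, then $(p^{(j)})^\dagger=p^{(d-j)}$ for
$0\leq j\leq d$.

{\rm(c)} Let $\sigma:\cR\to\Lambda_4$ be the substitution
$f(A,B)\mapsto f(A,A)$. For $f\in\cR$ and $\varphi\in\Lambda_4$ we have
\[
(f,\varphi(A+B))=(\sigma f,\varphi),\qquad (\varphi,e^{p_1})=\varphi(1^4).
\]
\end{lemma}

\begin{proof}
(a) Since $e^{-L/2}E_ie^{L/2}=E_i-L_i$, each $E_i$ is self-adjoint.

(b) Multiplication by $p$ is symmetric in $L^2(m)$. Hence
$e^{L/2}pe^{-L/2}=\sum_jp^{(j)}$ is self-adjoint for $(\ ,\ )$. The term
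$p^{(j)}$ has degree $d-2j$, and we compare degrees.

(c) An element of $SO(2)$ acts on $\R^{21}$ with constant Jacobian and
multiplies $F$ by a constant. These constants are continuous real characters
of $SO(2)$, so they equal $1$. As the group is connected, it preserves $\cD$.
It preserves $r^2$, and it preserves $\Gamma_1+\Gamma_2$ by uniqueness of
lifts. Therefore it preserves $m$, $L$ and $(\ ,\ )$.

Let $f$ and $\varphi$ have total degree $n$. A rotation through $\pi/4$ gives
\[
(f,\varphi(A+B))=(f(A-B,A+B),\varphi(A)).
\]
By (a), only the part of degree $0$ in $B$ contributes on the right, and that
part is $\sigma f$. Finally $p_1^\dagger=p_1^{(1)}=\sum\partial_i$ on
$\Lambda_4$, which gives the second formula.
\end{proof}

The same definitions can be made on $\cU$, with $L_0$ and the measure
$\Phi^se^{-|B|^2/2}d\xi$ on $\cD_0$. Distinct degrees are again orthogonal,
and (b) holds with the same proof.

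\subsection{Capelli operators}

For an operator $X$ on $\cR$ we write $\tilde X=\Delta^\theta X\Delta^{-\theta}$,
computed through $\iota$.

\begin{lemma}\label{L:D}
There is a self-adjoint differential operator $D$ on $\cR$ with
\[
\tilde D=\sum_i\vartheta_i(\vartheta_i+1)
+\sum_{i<j}\frac{a_ia_j}{(a_i-a_j)^2}\,\omega_{ij}.
\]
\end{lemma}

\begin{proof}
Put $\omega=\sum_{i<j}\omega_{ij}$. By Lemma \ref{L:frame}, the conjugates of
$p_3^{(1)}$ and $p_3^{(2)}$ are $3X$ and $3Y$, where
\[
X=\sum_i(a_i^2\partial_i+a_i),\qquad
Y=\sum_i(a_i\partial_i^2+\partial_i)
+\frac12\sum_{i<j}\frac{a_i+a_j}{(a_i-a_j)^2}\,\omega_{ij}.
\]
A direct calculation gives $[Y,X]=3\tilde D+4+\frac12\omega$. The conjugate
of $p_4^{(2)}$ is
\[
\tfrac14\Bigl[H,\sum_i(4a_i^3\partial_i+6a_i^2)\Bigr]=6\tilde D+12+2\omega .
\]
So we may define $D$ by $6D+4=\frac49[p_3^{(2)},p_3^{(1)}]-p_4^{(2)}$. It is
self-adjoint by Lemma \ref{L:fock}(b).
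\end{proof}

We expand operators in the region $a_1\gg a_2\gg a_3\gg a_4$. By a
\emph{series} we mean a sum $X=\sum_\gamma a^\gamma X_\gamma(\vartheta)$.
Here $\gamma\in\mathbb Z^4$ has coordinate sum zero and lies below one of
finitely many fixed vectors, and $X_\gamma$ is a polynomial with coefficients
in $\operatorname{End}\cU$. We call $X$ \emph{lowering} if $X_\gamma=0$ unless
$\gamma\leq0$, and if each $X_\gamma$ is a sum of terms that change the weight
by vectors $\leq-\gamma$. Products of lowering series are lowering. With
$\chi(\vartheta)=\sum\vartheta_i(\vartheta_i+1)$ we have
\[
\tilde D=\chi(\vartheta)+\sum_{i<j}\sum_{k\geq1}k\,(a_j/a_i)^k\,\omega_{ij},
\]
which is lowering by Lemma \ref{L:frame}.

\begin{lemma}\label{L:HC}
A series $X$ that commutes with $\tilde D$ is determined by $X_0$. If $X_0$
has scalar coefficients, then $X$ is lowering.
\end{lemma}

\begin{proof}
The coefficient of $a^\gamma$ in $[\tilde D,X]=0$ reads
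\[
\bigl(\chi(\vartheta+\gamma)-\chi(\vartheta)\bigr)X_\gamma(\vartheta)
=\sum k\bigl(X_{\gamma+\beta}(\vartheta-\beta)\,\omega_{ij}
-\omega_{ij}X_{\gamma+\beta}(\vartheta)\bigr).
\]
The sum is finite and runs over $\beta=k(\epsilon_i-\epsilon_j)$ with $i<j$
and $k\geq1$. For $\gamma\neq0$ the factor on the left is a nonzero scalar
polynomial. Hence $0$ is the only possible maximal element of the support of
$X$. Both claims now follow by downward induction on $\gamma$, since
$\omega_{ij}$ changes weights by vectors $\leq\beta$.
\end{proof}

Let $M=e_4(A)$ and $M'=e_4(B)$ be the two determinants. For $k\geq1$ define
the Capelli operators
\[
C_k=(M^\dagger)^kM^k,\qquad C'_k=(M'^\dagger)^kM'^k .
\]
They are self-adjoint and preserve the bigrading. Define the \emph{total
weight} of a monomial of $\R[a]\otimes\cU$ by giving $a_i$ the weight
$\epsilon_i$. For a partition $\nu$ with at most four parts, let $\cG_\nu$ be
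the space of those $f\in\cR$ for which every total weight occurring in
$\iota f$ is $\leq\nu$.

\begin{theorem}\label{T:capelli}
The operators $C_k$ and $C'_k$, $k\geq1$, all commute. There are commuting
orthogonal projections $\pi_\la$ and $\pi'_\mu$ on $\cR$, indexed by
partitions with at most four parts, such that:

{\rm(a)} $\pi_\la\pi'_\mu$ fixes $P_\la(A)P_\mu(B)$ and annihilates every
other product $P_\kappa(A)P_\rho(B)$;

{\rm(b)} $\pi_\la$ and $\pi'_\mu$ preserve every $\cG_\nu$.

In particular the $P_\la$ are orthogonal for $(\ ,\ )$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:D}, $DM=M(D+2E_1+c)$ for a constant $c$. Taking adjoints
gives $M^\dagger D=(D+2E_1+c)M^\dagger$. Hence $C_1$ commutes with $D$.

We compute the coefficient of $a^0$ in $\tilde C_1$. By Lemma \ref{L:fock}(b),
the conjugate of $M^\dagger$ is $\frac1{4!}(\ad\frac12H)^4(a_1a_2a_3a_4)$.
Write $H=\sum_iH_i$, where
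\[
H_i=\partial_i^2+\sum_{j>i}\sum_{k\geq0}(k+1)\,a_j^ka_i^{-k-2}\,\omega_{ij}.
\]
We must choose four terms of $H$ whose exponents add up to $-(2,2,2,2)$.
Looking at the exponent of $a_1$, then of $a_2$, and so on, we see that
exactly one term comes from each $H_i$, and that it has exponent
$-2\epsilon_i$. Thus $H_i$ may be replaced by
$\partial_i^2+a_i^{-2}\sum_{j>i}\omega_{ij}$. When this operator is applied,
it meets a product of $a_i$ with factors $a_l$ or $\partial_l$, $l\neq i$.
Its second summand commutes with such a product. We therefore obtain
$\partial_1\partial_2\partial_3\partial_4$, and the coefficient of $a^0$ in
$\tilde C_1$ is $\prod_i(\vartheta_i+1)$.

The series $M^{-j}\tilde C_1M^j$ commute with $\tilde D$, and their
coefficients of $a^0$ are the scalar polynomials $\prod_i(\vartheta_i+j+1)$.
By Lemma \ref{L:HC} they are lowering. By the same lemma they commute with
one another, since their commutators commute with $\tilde D$ and have no term
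in $a^0$. Now $\tilde C_k$ is the product of these series over $0\leq j<k$,
and
\[
\Delta^{\pm\theta}=\prod_ia_i^{\pm\theta(4-i)}\prod_{i<j}(1-a_j/a_i)^{\pm\theta}.
\]
So the $C_k$ commute with each other and with $D$. Moreover $C_k$ is a
lowering series whose coefficient of $a^0$ is $c_k(\vartheta)$, where
\[
c_k(\la)=\prod_{i=1}^4\prod_{j=1}^k\bigl(\la_i+\theta(4-i)+j\bigr).
\]
In particular $C_k$ preserves $\cG_\nu$.

Let $f$ be a joint eigenvector of the $C_k$, and let $\la$ be the
lexicographically largest exponent of $a$ in $\iota f$. By $S_4$-invariance
$\la$ is a partition. Comparing coefficients of $a^\la$ shows that the
eigenvalues are $c_k(\la)$. The ratios $c_{k+1}(\la)/c_k(\la)$ determine the
polynomial $\prod_i(z+\la_i+\theta(4-i))$, and hence determine $\la$. Let
$\pi_\la$ be the orthogonal projection onto this joint eigenspace. On each
graded component of $\cR$ it is a polynomial in the $C_k$, so it preserves
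$\cG_\nu$.

On $\Lambda_4$ the $\Omega_{ij}$ vanish, and $\tilde D$ is the operator
\eqref{E:suth}. The polynomial $C_kP_\la$ is a combination of the $m_\mu$
with $\mu\leq\la$, and it has the same $D$-eigenvalue as $P_\la$. Therefore
$C_kP_\la=c_k(\la)P_\la$.

Exchanging $A$ and $B$, we see that the $C'_k$ commute with each other and
have the same joint eigenvalues. This defines $\pi'_\mu$. The operators $L_1$
and $\varphi(A)$ commute with $L_2$ and $\psi(B)$ for all
$\varphi,\psi\in\Lambda_4$. Hence $C_k$ commutes with $C'_l$ and with
$\psi(B)$, and symmetrically. This proves (a).

It remains to show that $C'_k$ preserves $\cG_\nu$. Under $\iota$ it acts on
the factor $\cU$ alone, as $(M'^{(4)})^kM'^k$ formed with $L_0$. Let $N_i$ be
the derivation of $\cU$ that measures the $i$th coordinate of the weight, and
put $z_i=(B^2)_{ii}=b_i^2+\sum_jn_{ij}$. Since $\nabla z_i=E_{ii}B+BE_{ii}$,
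we have $z_i^{(1)}=2N_i+\mathrm{const}$. By Lemma \ref{L:fock}(b) for $\cU$,
the operator $N_i$ is self-adjoint and $M'^{(4)}$ is the adjoint of $M'$. The
determinant $M'$ has weight $(1,1,1,1)$, so its adjoint has the opposite
weight. Thus $C'_k$ preserves weights, and (b) follows.
\end{proof}

\subsection{Jack functions with four rows}

We come to the main theorem.

\begin{theorem}\label{T:main}
Let $\la,\mu,\nu$ be partitions with at most four parts and
$|\la|+|\mu|=|\nu|$. For $\theta>2$ we have
\begin{equation}\label{E:main}
f^\nu_{\la\mu}(\theta)=
\frac{P_\nu(1^4)}{P_\la(1^4)P_\mu(1^4)}\cdot
\frac{\|P_\la\|^2\|P_\mu\|^2}{\|P_\nu\|^4}\cdot
\bigl\|\pi_\la\pi'_\mu P_\nu(A+B)\bigr\|^2 .
\end{equation}
Consequently $f^\nu_{\la\mu}(\theta)\geq0$ for all $\theta\geq2$.
\end{theorem}

\begin{proof}
Consider the operator
\[
T\varphi=\sigma\bigl(\pi_\la\pi'_\mu\,\varphi(A+B)\bigr)
\]
on the part of $\Lambda_4$ of degree $|\nu|$. By Lemma \ref{L:fock}(c) it is
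self-adjoint. We show that it is triangular.

For diagonal $A$, the function $e_r(A+B)$ is the sum of the principal
$r\times r$ minors of $A+B$ (Moore determinants). The total weight of such a
minor is a vector with $r$ entries $1$ and the other entries $0$. Hence
$e_{\kappa'}(A+B)\in\cG_\kappa$, and so $P_\nu(A+B)\in\cG_\nu$. By Theorem
\ref{T:capelli}(b),
\[
v=\pi_\la\pi'_\mu P_\nu(A+B)\in\cG_\nu .
\]
The map $\sigma$ is computed by setting $b_i=a_i$ and the other generators of
$\cU$ equal to zero. It sends a monomial of total weight $\gamma$ to
$a^\gamma$ or to $0$. Thus $TP_\nu=\sigma v$ is a combination of the
$P_\kappa$ with $\kappa\leq\nu$. The same holds for every partition of $|\nu|$
with at most four parts in place of $\nu$.

A self-adjoint operator that is triangular in an orthogonal basis is
diagonal. Since $(TP_\nu,P_\nu)=\|v\|^2$, we get
\begin{equation}\label{E:sigma}
\sigma v=\frac{\|v\|^2}{\|P_\nu\|^2}\,P_\nu .
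\end{equation}

We now evaluate $\sigma v$ at $1^4$ in a second way. By Lemma \ref{L:fock}(c),
$e^{p_1}=\sum_\kappa P_\kappa(1^4)\|P_\kappa\|^{-2}P_\kappa$. Using this and
Theorem \ref{T:capelli}(a), we find
\begin{align*}
(\sigma v)(1^4)&=\bigl(v,\ e^{p_1(A)}e^{p_1(B)}\bigr)\\
&=\frac{P_\la(1^4)P_\mu(1^4)}{\|P_\la\|^2\|P_\mu\|^2}\,
\bigl(P_\nu(A+B),\ P_\la(A)P_\mu(B)\bigr).
\end{align*}
By Lemma \ref{L:fock}(c) again, the last scalar product equals
$(P_\nu,P_\la P_\mu)=f^\nu_{\la\mu}\|P_\nu\|^2$. Comparison with
\eqref{E:sigma} gives \eqref{E:main}. The case $\theta=2$ follows by
continuity.
\end{proof}

\begin{corollary}
We have $\langle J_\la J_\mu,J_\nu\rangle\geq0$ in each of the following
cases:
\begin{enumerate}
\item $\nu$ has at most four rows and $\theta\geq2$;
\item $\nu$ has at most four columns and $0<\theta\leq1/2$;
\item $\nu/\la$ meets at most four rows and $\theta$ is a positive integer;
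\item $\nu/\la$ meets at most four columns and $1/\theta$ is a positive
integer.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) is Theorem \ref{T:main}, since the coefficient vanishes unless
$\la,\mu\subset\nu$. Case (3) follows from (1) and Lemma \ref{L:rows} when
$\theta\geq2$, and it is classical when $\theta=1$. Conjugating the
partitions gives (2) and (4).
\end{proof}

We remark that both restrictions come from Section 4. The measure $m$ is
finite only for $\theta>2$, and we know no substitute for Lemma \ref{L:R} for
larger matrices.

\section{Analysis of $\Phi$ and $F$}

We first put $\Phi$ in a normal form. Suppose that all $n_{ij}=1$, and
consider the unit quaternions
\[
y_1=B_{41}B_{12}B_{24},\qquad y_2=B_{42}B_{23}B_{34},\qquad
y_3=B_{43}B_{31}B_{14}.
\]
Twice the real parts of
$y_1,\ y_2,\ y_3,\ y_1y_2,\ y_2y_3,\ y_3y_1,\ y_1y_2y_3$ are
\[
t_3,\ t_1,\ t_2,\ q_{13|24},\ q_{12|34},\ q_{14|23},\ t_4 .
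\]
The equation $\Phi=0$ is exactly the Vogt--Fricke relation among these seven
traces \cite{G}. By homogeneity in each entry $B_{ij}$, the polynomial $\Phi$
vanishes on all of $V$.

Let $r_i=\re y_i$. Let $G$ be the Gram matrix of the imaginary parts of the
$y_i$, and let $\tau$ be their determinant. Then
\begin{equation}\label{E:coords}
\begin{gathered}
G_{ii}=1-r_i^2,\qquad G_{ij}=r_ir_j-\re y_iy_j\quad(i\neq j),\\
\tau=r_1r_2r_3-r_1G_{23}-r_2G_{13}-r_3G_{12}-t_4/2 .
\end{gathered}
\end{equation}
We use \eqref{E:coords} to define $r_i$, $G$ and $\tau$ at every point of
$\R^{17}$ with all $n_{ij}>0$, after dividing each $t$ and each $q$ by the
product of the $\sqrt{n_{ij}}$ along its cycle. Then $b_i$, $n_{ij}$, $r_i$,
$G_{12}$, $G_{13}$, $G_{23}$, $\tau$ are coordinates on this region, and
\begin{equation}\label{E:normal}
\Phi=4\,(\det G-\tau^2)\prod_{i<j}n_{ij}.
\end{equation}
Indeed, both sides are quadratic in $t_4$ with the same leading coefficient.
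When $G$ is positive definite they have the same two roots, because both
values $\tau=\pm\sqrt{\det G}$ are attained on $V$.

\begin{proof}[Proof of Lemma \ref{L:U}]
(a) We first show that the $17$ functions generate the invariants. By
induction on the degree, it suffices to do this over $\mathbb C$ and modulo
the $b_i$ and $n_{ij}$. The functions on the complexified quaternions, modulo
the norm, form the domain $\bigoplus_kS^k\boxtimes S^k$, where $S^k$ is the
irreducible $SL_2$-module of dimension $k+1$. So $\mathbb C[V]/(b_i,n_{ij})$
is a domain, graded by the degrees $k_{ij}$ in the six entries $B_{ij}$. Its
invariants of multidegree $(k_{ij})$ are
\[
\bigotimes_i\Bigl(\bigotimes_{j\neq i}S^{k_{ij}}\Bigr)^{SL_2}.
\]
This space has dimension at most one. It is nonzero only if, at each vertex
$i$, the three numbers $k_{ij}$ have even sum and satisfy the triangle
inequalities.

Assume these conditions. Let $v_i$ be half the sum of the $k$'s at the vertex
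$i$. Let $w_1,w_2,w_3$ be half the sums along the three $4$-cycles. These are
integers, and each inequality $v_i\leq w_m$ is one of the triangle
inequalities. Choose an integer $z$ with $\max v_i\leq z\leq\min w_m$. The
monomial $\prod t_i^{z-v_i}\prod q_m^{w_m-z}$ has multidegree $(k_{ij})$. It
is nonzero in the quotient: each $t_i$ and $q_m$ is nonzero there, as we see
by placing one rank one idempotent on all the edges of its cycle. So this
monomial spans the space.

By \eqref{E:coords}, the $16$ functions other than $t_4$ are algebraically
independent on $V$, and $t_4$ takes two values over a general point of their
image. The kernel of $\cU\to\R[V]^{K_0}$ is therefore generated by an
irreducible factor of $\Phi$ of degree $2$ in $t_4$. The cofactor divides the
coefficient $n_{14}n_{24}n_{34}$ of $-t_4^2$. Since no $n_{ij}$ divides
$\Phi$, the cofactor is constant.

(b) Let $\cD_0$ be the open set on which all $n_{ij}>0$, the matrix $G$ is
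positive definite, and $\tau^2<\det G$. There $r_i$, $G$ and $\tau$ are
bounded, which gives the bounds on the coordinates. By \eqref{E:normal},
$\Phi$ is positive on $\cD_0$ and vanishes on its boundary. So $\cD_0$ is a
union of components of $\{\Phi>0\}$.

Each edge lies on four of the seven cycles. In the new coordinates Lebesgue
measure therefore acquires the density $\mathrm{const}\cdot\prod n_{ij}^2$,
and the integrals over $b_i$ and $n_{ij}$ converge. Integration over $\tau$
leaves a constant times $(\det G)^{s+1/2}$, provided that $s>-1$. Write
$G_{ij}=g_{ij}\sqrt{G_{ii}G_{jj}}$, so that
\[
\det G=\bigl((1-g_{12}^2)(1-g_{13}^2)-(g_{23}-g_{12}g_{13})^2\bigr)
\prod_i(1-r_i^2).
\]
Integration over $g_{23}$ then leaves a constant times
\[
\bigl((1-g_{12}^2)(1-g_{13}^2)\bigr)^{s+1}\prod_i(1-r_i^2)^{s+3/2},
\]
which is integrable on $(-1,1)^5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:R}]
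(a) For $d=1,2,3,4$, the trace of a word of degree $d$ in $B$ is linear in
the generators of $\cU$ of degree $d$, modulo products of generators of lower
degree. The five groups in \eqref{E:words} thus give a block triangular
system with square blocks. We compute their determinants up to nonzero
constants.

In degree $0$ the Jacobian of $p_1,\dots,p_4$ is $\Delta$. In degree $1$ the
coefficients of $b_i$ are $1,a_i,a_i^2,a_i^3$, and the determinant is $\Delta$.

In degree $2$ the words are $A^kBA^lB$ with $0\leq k\leq l\leq2$, up to
rotation. The coefficient of $n_{ij}$ is $a_i^ka_j^l+a_i^la_j^k$. The
determinant has degree $12$. It is divisible by $\Delta^2$, because two pairs
of columns coincide when $a_i=a_j$. It is nonzero for distinct $a_i$. For if a
symmetric polynomial of degree at most $2$ in each variable vanishes at all
$(a_i,a_j)$ with $i\neq j$, then it vanishes on four parallel lines, and so it
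is zero. Thus the determinant is $\Delta^2$.

In degree $3$ the coefficients of $t_l$ are $3,\ e_1,\ e_2,\ 3e_3$, evaluated
at the three variables other than $a_l$. As
$e_k(a\setminus a_l)=\sum_j(-a_l)^je_{k-j}(a)$, the determinant is $\Delta$.

In degree $4$ put $\rho=a_ia_j+a_ka_l$. The coefficients of $q_{ij|kl}$ are
$4$, $2\rho$ and $2(\rho^2-2e_4(a))$. The determinant is the Vandermonde
determinant of the three values of $\rho$, which is $\pm\Delta$.

The Jacobian is therefore a constant times $\Delta^6$. Moreover
$\R[a,\Delta^{-1}]\otimes\cU$ is the polynomial ring over $\R[a,\Delta^{-1}]$
on the $17$ traces that involve $B$. This gives the injectivity. These traces
are $S_4$-invariant, so taking invariants gives the isomorphism.

(b) Let $d_A,d_B\in\cR$ be the discriminants of $A$ and $B$, so that
$\iota d_A=\Delta^2$. They are absolutely irreducible polynomials in disjoint
sets of variables. A $K$-invariant is determined by its restriction to
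diagonal $A$. By (a) and Lemma \ref{L:U}, the kernel of
$\cR\to\R[V\oplus V]^K$ is thus a prime ideal that does not contain $d_A$, and
it is generated by $\Phi$ once $d_A$ is inverted. Since $\cR$ is factorial,
the kernel is generated by an element $F$ with $\iota F=\Delta^{2k}\Phi$ for
some integer $k$. Its bidegree is $(12k,12)$. The kernel is stable under the
exchange of $A$ and $B$, and hence $k=1$.

It remains to prove surjectivity. We have $F\notin(d_A,d_B)$. Otherwise, by
its bidegree, $F$ would be a polynomial in the $\tr A^j$ and $\tr B^j$ alone,
and these are algebraically independent on $V\oplus V$. The ideal $(d_A,d_B)$
is prime, so $d_A,d_B,F$ is a regular sequence. Its terms are homogeneous.
Therefore $d_A^m,d_B^m$ is a regular sequence on $\cR/(F)$ for every $m\geq1$.

Let $f\in\R[V\oplus V]^K$. Its restriction to diagonal $A$ is invariant under
$K_0$ and $S_4$. By (a) and Lemma \ref{L:U}, the element $g=d_A^mf$ lies in
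$\cR/(F)$ for large $m$. By symmetry so does $g'=d_B^mf$. From
$d_B^mg=d_A^mg'$ we conclude that $d_A^m$ divides $g$ in $\cR/(F)$. Hence
$f\in\cR/(F)$.
\end{proof}

\end{document}
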